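# Scheduling with Forbidden Instants and a Constant Number of Job Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider makespan minimisation when jobs may not start or end at any of $k$ given instants. The jobs are of $d$ types. Processing times, multiplicities, instants and the number of machines are all written in binary. Our main result is that, for every fixed $d$, an optimal schedule on identical machines can be found in polynomial time. This extends the theorem of Goemans and Rothvoss on bin packing with a constant number of item types to a setting in which the feasible loads of a machine do not form a convex set. To our knowledge the question was open even for one machine. For one machine we obtain running time $(k+2)^{O(d)}$ times a polynomial, we show that the exponent is optimal under the Exponential Time Hypothesis, and we give a kernel of size polynomial in $k$.

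## 1 Introduction

This paper concerns the scheduling of independent jobs that may run through certain instants but may not start or end at them. We show that the makespan can be minimised in polynomial time whenever the number of job types is fixed, on one machine or on any number of identical machines. The input has *high multiplicity*: the number of jobs of each type is given in binary. A schedule may therefore contain exponentially many jobs.

Forbidden instants model an operator who is needed to load and unload a machine, but not while it runs [3]. Billaut and Sourd [2] proved that the one-machine problem with $k$ forbidden start times is strongly NP-hard, and polynomial for fixed $k$. Rapine and Brauner [18] forbade both starts and ends; we call this version the *classical* problem. They showed that it is polynomial when the number $d$ of distinct processing times exceeds $k$. Gabay, Rapine and Brauner [8] extended this result to binary multiplicities and showed that the problem is fixed-parameter tractable in $k$. These results leave out the case of few types and many forbidden instants. There, dynamic programming is polynomial if the jobs are listed one by one. With binary multiplicities we know of no earlier polynomial algorithm for any fixed $d\ge2$.

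Whether a fixed number of types suffices for tractability is a basic question in high-multiplicity scheduling, and the answer depends on the model. For identical machines without forbidden instants, or equivalently for bin packing, it was answered positively for two types by McCormick, Smallwood and Spieksma [16]. Goemans and Rothvoss [9] did so for every fixed number of types, and Koana and Kumabe [11] recently obtained fixed-parameter tractability. If the machines have different speeds, however, Koutecký and Zink [13] showed that six types already give NP-hardness.

Our main result (Theorem 14) places forbidden instants on the tractable side. There are two obstacles. First, the natural integer program for one machine needs variables for every gap between forbidden instants, so its dimension is not fixed. Second, the set of loads that fit on one machine is not convex (Example 1), whereas the known algorithms for identical machines average machine loads. We show that this set nevertheless has a periodic structure, with threshold and period polynomial in $k$. We then solve the packing problem for every set with this structure. The latter algorithm does not use the theorem of [9], and it contains the polynomiality of bin packing with $d$ item types as a special case. Its exponent comes from Ramsey's theorem and is very large.

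For one machine we obtain sharper bounds. The running time is $(k+2)^{O(d)}$ times a polynomial (Theorem 8), and the linear exponent is necessary under the Exponential Time Hypothesis (ETH) (Theorem 17). Mnich and van Bevern [17, Open Problem 4] ask about the parameter $k$ alone. Fixed-parameter tractability is already stated in [8]. We add a $(k+2)^{O(k)}$ bound and a polynomial kernel (Theorem 16).

Several of our tools are borrowed. Almagor et al. [1], working on one-counter systems with disequality tests, split residue classes into chains and steer runs into residue classes that contain no test. We use both devices in Section 3. Covering loads by boxes on a logarithmic scale is as in [9], and choosing a decomposition that is extremal for a potential is as in [5]. Our lower bound adapts a gadget from [13].

## 2 Definitions

Let $\mathbb N=\{0,1,2,\dots\}$, and let $\mathbf e_i$ denote the $i$-th unit vector.

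**Schedules with Forbidden Instants.** An instance $I$ consists of a set $F\subset\mathbb N$ of $k\ge1$ instants, a number $m$ of identical machines, and job types $1,\dots,d$. Type $i$ has a length $p_i\ge1$, a multiplicity $n_i$, and two sets $S_i,E_i\subseteq F$. All numbers are integers in binary, and $|I|$ is the size of the encoding.

A *schedule* gives each job a machine and a start time in $\mathbb N$. Jobs on the same machine must not overlap, and no job of type $i$ may start in $S_i$ or end in $E_i$. The *makespan* is the latest end time. The classical problem is the case $S_i=E_i=F$ for all $i$. The model of [2] has $S_i=F$ and $E_i=\emptyset$.

**Words and Loads.** The optimal makespan is at most $\max F+1+\sum_ip_in_i$. By binary search it suffices to decide whether a given deadline $T\ge1$ can be met. We represent idle time by an extra type of length $1$, with empty sets $S_i,E_i$ and multiplicity $mT-\sum_ip_in_i$. If this number is negative, the deadline cannot be met. In the algorithms below $d$ includes the idle type, so that $p\cdot n=mT$ and every machine is busy throughout $[0,T]$.

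The *load* of a word over $\{1,\dots,d\}$ is the vector that counts its letters. Running the word from time $s$ means executing its letters consecutively from $s$. The run *visits* $s$ and the end time of each job. The word is *legal from $s$* if no job of any type $i$ starts in $S_i$ or ends in $E_i$. In particular, a word that visits no instant of $F$ is legal. Define

$$X:=\{x\in\mathbb N^d : p\cdot x=T \text{ and } x \text{ is the load of a word legal from } 0\}.$$

The deadline can be met if and only if $n\in mX$, where $mX$ denotes the set of sums of $m$ elements of $X$.

**Example 1.** Take the classical problem with lengths $1,3,4,6$, deadline $T=14$ and $F=\{4,5,7,9,11,12,13\}$. The sequences of lengths $1,1,6,6$ and $3,3,4,4$ are legal. The average of their loads has one job of each length, and it is not in $X$. Indeed, the first two jobs would have to be $6,4$, and both remaining jobs would then end in $F$.

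## 3 Makespan on One Machine

In this section we decide membership in $X$ and describe the structure of $X$. Put

$$U:=k(k+1),\qquad M:=kU+2k,\qquad N:=M+2U=k^3+3k^2+4k .$$

Note that $N+2k<(k+2)^3$. A type $i$ is *abundant* in a vector $x$ if $x_i\ge N$. Two types $i,j$ are *commensurate* if $\max(p_i,p_j)\le 2k\gcd(p_i,p_j)$, and *incommensurate* otherwise.

**Example 2.** Take the classical problem with $F=\{10,11,12\}$. Jobs of the commensurate lengths $2$ and $3$ cannot pass $F$, however many there are. A job of length $4$ can pass, but only if it starts at time $9$. We will see that two abundant incommensurate types cannot be stopped in this way.

Section 3.1 treats vectors with at most one large entry. Section 3.2 reduces pairwise commensurate abundant types to that case. Section 3.3 treats two incommensurate abundant types, and Section 3.4 combines the cases.

### 3.1 Chains

**Lemma 3.** *Given $s\in\mathbb N$, a type $q$, and $y\in\mathbb N^d$ with $y_i<(k+2)^3$ for all $i\neq q$, we can decide whether $y$ is the load of a word legal from $s$, in time $(k+2)^{O(d)}$ times a polynomial in the input size.*

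*Proof.* For $z\le y$ with $z_q=0$, let $R(z)$ be the set of $f\in\{0,\dots,y_q\}$ such that $z+f\mathbf e_q$ is the load of a word legal from $s$. Link $f$ to $f+1$ if a job of type $q$ can legally run from time $s+p\cdot z+fp_q$. At most $2k$ links are missing, so $\{0,\dots,y_q\}$ splits into at most $2k+1$ maximal linked intervals, called the *chains* of $z$. The set $R(z)$ meets each chain in a possibly empty final segment. It is thus described by at most $2k+1$ numbers.

The set $R(0)$ is the chain containing $0$. For $z\neq0$, consider the last letter of a word that differs from $q$. This shows that $R(z)$ is the upward closure, within the chains of $z$, of

$$\bigcup_{i:\,z_i>0}\{f\in R(z-\mathbf e_i): \text{type } i \text{ can legally run from } s+p\cdot(z-\mathbf e_i)+fp_q\}.$$

Each set in this union is obtained from $R(z-\mathbf e_i)$ by deleting at most $2k$ points. Hence each $R(z)$ is computed in polynomial time from earlier ones. There are at most $(k+2)^{3(d-1)}$ vectors $z$. ∎

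### 3.2 Commensurate Types

For commensurate types $i\neq j$ put $\mu_{ij}:=p_j/\gcd(p_i,p_j)$. Then $\mu_{ij}\le2k$ and $\mu_{ij}p_i=\mu_{ji}p_j$.

**Lemma 4.** *If $x\in X$, the types $i\ne j$ are commensurate, and $x_i\ge N$, then $x-\mu_{ij}\mathbf e_i+\mu_{ji}\mathbf e_j\in X$.*

*Proof.* Take a legal word with load $x$. At most $2k$ of its jobs have a closed execution interval that meets $F$. Every other job lies in one of the $k+1$ components of $\mathbb R\setminus F$. Since $N-2k>(k+1)(2k-1)$, some component contains at least $\mu_{ij}$ jobs of type $i$. The jobs in this component form a factor of the word. Replacing that factor by any word of the same total duration preserves legality. ∎

Suppose that $p\cdot x=T$ and that the abundant types of $x$ are pairwise commensurate. If there are any, let $q$ be the one of least index. For each other abundant type $i$, trade $\mu_{iq}$ jobs of type $i$ for $\mu_{qi}$ jobs of type $q$ until $N\le x_i<N+\mu_{iq}$. Call the result the *reduced vector* $\bar x$. It is computed by division with remainder. If no type is abundant, put $\bar x:=x$ and $q:=1$. In both cases $\bar x_i<(k+2)^3$ for $i\ne q$.

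Types $i$ and $q$ are abundant before and after each trade, so Lemma 4 applies to the trade in both directions. We obtain:

**Corollary 5.** *If $p\cdot x=T$ and the abundant types of $x$ are pairwise commensurate, then $x\in X$ if and only if $\bar x\in X$.*

### 3.3 Incommensurate Types

Fix incommensurate types $a,b$ with $p_a>p_b$. The order of $p_b$ modulo $p_a$ is $p_a/\gcd(p_a,p_b)>2k$. Consequently,

$$\text{the numbers } ip_a+jp_b\quad(i\in\mathbb Z,\ 0\le j\le 2k)\quad\text{are pairwise distinct.}\tag{1}$$

Call an integer $t$ *right-safe* if none of $t,t+p_a,\dots,t+kp_a$ lies in $F$. Call it *left-safe* if none of $t,t-p_a,\dots,t-kp_a$ lies in $F$. At most $U$ integers fail to be right-safe, and at most $U$ fail to be left-safe.

**Lemma 6.** *Let $s$ be right-safe, and let $z\in\mathbb N^d$ satisfy $z_a,z_b\ge M$. If $s+p\cdot z$ is left-safe, then some word with load $z$, run from $s$, visits no instant of $F$.*

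*Proof.* We first show how to *advance* by a job of any type $c$ from a right-safe time $t$ to another right-safe time. If $t+p_c$ is right-safe, we just execute $c$. Otherwise we make a *detour*, as follows.

By (1), the $k+1$ sets $\{t+ip_a+jp_b:0\le j\le k\}$, for $0\le i\le k$, are disjoint. Choose $i$ so that its set avoids $F$. The $k+1$ times $t+ip_a+jp_b+p_c$, for $0\le j\le k$, lie in different residue classes modulo $p_a$. Choose $j$ so that its class contains no element of $F$. Then the word $a^ib^jc$ visits no instant of $F$ and ends at a right-safe time.

Each detour is triggered by a time $t+p_c$ that is not right-safe, and successive triggers strictly increase. So any sequence of advances contains at most $U$ detours. Together they use at most $kU$ extra jobs of each of the types $a$ and $b$.

Starting at $s$, advance by every job of $z$ whose type is neither $a$ nor $b$. At least $M-kU=2k$ jobs of each of the types $a$ and $b$ remain. Next, advance by type $b$ as long as more than $2k$ jobs of that type remain. Each such advance uses at most $k+1$ of them. We arrive at a right-safe time $t$ with $A\ge2k$ jobs of type $a$ and $B$ jobs of type $b$ left, where $k\le B\le2k$.

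Identify $(i,j)\in\{0,\dots,A\}\times\{0,\dots,B\}$ with the time $t+ip_a+jp_b$. By (1), at most $k$ points of this grid lie in $F$. Hence there are a column $i\in[0,k]$, a column $i'\in[A-k,A]$ and a row $j\in[0,k]$ that all avoid $F$. Note that $i\le i'$. Finish with the word

$$a^i\,b^j\,a^{i'-i}\,b^{B-j}\,a^{A-i'}.$$

Its first factor avoids $F$ because $t$ is right-safe, and its last because $s+p\cdot z$ is left-safe. The other three factors stay in the chosen columns and row. ∎

**Corollary 7.** *Let $p\cdot x=T$, and let $a,b$ be abundant in $x$. Then $x\in X$ if and only if there are words $u,v$, each with at most $U$ letters, such that:*

1. *$u$ is legal from $0$ and ends at a right-safe time;*
2. *$v$ is legal from a left-safe time and ends at $T$;*
3. *the loads of $u$ and $v$ sum to at most $x$.*

*Proof.* A legal word with load $x$ has more than $2U$ letters. One of the first $U+1$ times it visits is right-safe, and one of the last $U+1$ is left-safe. This gives a prefix $u$ and a disjoint suffix $v$. Conversely, given $u$ and $v$, at least $N-2U=M$ jobs of each of the types $a,b$ remain. Lemma 6 then fills the interval between $u$ and $v$. ∎

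### 3.4 Deciding Membership and the Structure of $X$

**Theorem 8.** *On one machine, the optimal makespan can be computed in time $(k+2)^{O(d)}\,|I|^{O(1)}$.*

*Proof.* It suffices to decide whether a vector $x$ with $p\cdot x=T$ lies in $X$. If its abundant types are pairwise commensurate, apply Lemma 3 to $\bar x$ and use Corollary 5. Otherwise, enumerate the at most $(U+1)^{2d}$ possible pairs of loads of $u$ and $v$ in Corollary 7. The loads determine the start and end times of both words, so each pair can be tested with Lemma 3. ∎

Say that a set $X\subseteq\{x\in\mathbb N^d:p\cdot x=T\}$ is *$K$-periodic* if $x+\delta\in X$ whenever

- $x\in X$, $\delta\in K\mathbb Z^d$ and $p\cdot\delta=0$, and
- $\min(x_i,x_i+\delta_i)\ge K$ for every $i$ with $\delta_i\neq0$.

A $K$-periodic set is also $K'$-periodic for every positive multiple $K'$ of $K$.

**Proposition 9.** *The set $X$ of legal loads is $K$-periodic for $K:=N\prod\mu_{ij}\le N(2k)^{d^2}$, where the product is over ordered pairs of distinct commensurate types.*

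*Proof.* Let $x$ and $\delta$ be as in the definition. The vectors $x$ and $x+\delta$ have the same abundant types, and they agree on all other types. If two abundant types are incommensurate, the condition of Corollary 7 is the same for both vectors, because it depends only on the numbers $\min(x_i,2U)$. Otherwise the two vectors have the same reduced vector, and Corollary 5 applies. ∎

## 4 Makespan on Identical Machines

Throughout this section $d\ge2$ is fixed, and all constants and polynomials may depend on $d$. Let $X\subseteq\{x\in\mathbb N^d:p\cdot x=T\}$ be any $K$-periodic set, given by a membership test. We decide whether $n\in mX$ in time polynomial in $K$ and in the binary size of $p,T,m,n$. We may assume that $K\ge2d+4$.

Write $\hat x_i:=x_i+1$. If $0<|\delta_i|\le\hat x_i/K^2$, then $\hat x_i\ge K^2$ and $\min(x_i,x_i+\delta_i)\ge K^2-2\ge K$. Thus small perturbations stay in $X$:

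$$x\in X,\quad \delta\in K\mathbb Z^d,\quad p\cdot\delta=0,\quad |\delta_i|\le \hat x_i/K^2\ \text{ for all } i\quad\Longrightarrow\quad x+\delta\in X.\tag{2}$$

Section 4.1 shows that a constant number of boxes suffices to contain all machine loads. Section 4.2 describes $X$ within one box. Section 4.3 turns these descriptions into integer programs of fixed dimension.

### 4.1 Scales and Boxes

A *scale* is a vector $\sigma$ whose $d$ entries are powers of two between $1$ and $T+1$. There are polynomially many scales. For a constant $C$, the *box* of $\sigma$ is

$$Q(\sigma):=\{x\in\mathbb N^d:\sigma_i\le\hat x_i\le K^C\sigma_i\text{ for all }i\}.$$

The next lemma is the main step. It takes the place of the averaging argument that is available for convex sets.

**Lemma 10.** *There is a constant $C$ such that every $n\in mX$ is a sum of $m$ elements of $X$ that lie in a union of at most $C$ boxes.*

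*Proof.* Choose a decomposition $n=x^1+\dots+x^m$ that maximises $\Phi:=\prod_h\prod_i\hat x^h_i$. Put $r:=d+2$, $\kappa:=7d+11$, and $\theta_\ell:=\kappa^\ell$ for $0\le\ell\le d$. Let $\Delta_i(x,x'):=\log_K(\hat x'_i/\hat x_i)$, and call $x,x'$ *far* if $|\Delta_i(x,x')|>\theta_d$ for some $i$.

We claim that the size of any family of pairwise far summands is bounded by a constant. This implies the lemma. Indeed, take a maximal such family. Every summand is within a factor $K^{\theta_d}$ of some member $x$ in all coordinates of $\hat x$. If $C\ge2\theta_d+1$, the summand lies in $Q(\sigma)$, where $\sigma_i$ is the largest power of two not exceeding $\max(1,\hat x_i/K^{\theta_d})$.

Suppose that the family is large. We will find two summands whose replacement increases $\Phi$.

**A regular subsequence.** Order the family arbitrarily. Colour each pair by recording, for every $i$, the sign of $\Delta_i$ and which thresholds $\theta_\ell$ are exceeded by $|\Delta_i|$. The number of colours is constant. By Ramsey's theorem there is a monochromatic subsequence

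$$y^{-1},\,y^0,\,y^1,\dots,y^{2r+2}.$$

Some coordinate has $|\Delta_i|>\theta_d$. The other $d-1$ coordinates cannot occupy all $d$ intervals $(\theta_\ell,\theta_{\ell+1}]$, so fix an unoccupied one. Put $\rho:=K^{\theta_\ell}\ge K\ge 2r$ and $G:=\rho^\kappa$. Each coordinate $i$ is of one of three kinds:

- *flat*: $\hat y^h_i\le\rho\,\hat y^{h'}_i$ for all $h,h'$;
- *rising*: $\hat y^{h'}_i>G\,\hat y^h_i$ for all $h<h'$;
- *falling*: $\hat y^h_i>G\,\hat y^{h'}_i$ for all $h<h'$.

At least one coordinate is not flat. Let $x:=y^0$, $x':=y^{2r+1}$ and $H:=\rho^{7(d+1)}$, so that $G=H\rho^4$.

**Cancelling the flat coordinates.** Let $J$ be either of the blocks $\{1,\dots,r\}$ and $\{r+1,\dots,2r\}$. We claim that there is a nonzero integer vector $(c_h)_{h\in J}$ with $|c_h|\le H$ such that

$$\sum_{h\in J}c_h=0\qquad\text{and}\qquad\Big|\sum_{h\in J}c_h\hat y^h_i\Big|\le\hat x_i/\rho^5\quad\text{for all flat }i.$$

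To see this, classify the vectors $c\in\{0,\dots,H\}^J$ by $\sum_hc_h$ and by the numbers $\lfloor\rho^5\sum_hc_h\hat y^h_i/\hat x_i\rfloor$ for flat $i$. Each of these quantities takes at most $rH\rho^6+1\le H\rho^7$ values. There are thus at most $(H\rho^7)^{d+1}=H^{d+2}$ classes, but $(H+1)^{d+2}$ vectors. The difference of two vectors in the same class is as required.

Choose such a vector for each block. Negating where necessary, make the first nonzero coefficient of the first block negative, and the last nonzero coefficient of the second block positive. Define

$$\delta:=K\sum_{h=1}^{2r}c_hy^h=K\sum_{h=1}^{2r}c_h\hat y^h .$$

Then $\delta\in K\mathbb Z^d$ and $p\cdot\delta=KT\sum_hc_h=0$.

**The exchange.** If $i$ is flat, then $|\delta_i|\le2K\hat x_i/\rho^5\le\hat x_i/\rho^3$. Hence

$$|\delta_i|\le\min(\hat x_i,\hat x'_i)/K^2 .$$

If $i$ is rising, let $h^*$ be the last index with a nonzero coefficient. All other terms together have absolute value at most $2rH\hat y^{h^*}_i/G\le\hat y^{h^*}_i/2$. Therefore $\delta_i\ge K\hat y^{h^*}_i/2\ge\hat x_i$. Also $\delta_i\le2rHK\hat y^{2r}_i\le2rHK\hat x'_i/G$. Thus

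$$\hat x_i\le\delta_i\le\hat x'_i/K^2 .$$

If $i$ is falling, the same argument with the first nonzero coefficient gives

$$\hat x'_i\le-\delta_i\le\hat x_i/K^2 .$$

Replace $x,x'$ by $x+\delta$ and $x'-\delta$. The rising coordinates of $x$ and the falling coordinates of $x'$ increase. They were already at least $G-1\ge K$, by comparison with $y^{-1}$ and $y^{2r+2}$ respectively. Every other coordinate changes by at most a $1/K^2$ fraction of its hatted value. As noted before (2), if such a coordinate changes at all, it is at least $K$ both before and after. By $K$-periodicity, both new vectors lie in $X$.

The sum of the decomposition is unchanged. At least one factor of $\Phi$ at least doubles. Each of the at most $2d$ affected factors is multiplied by at least $1-K^{-2}$. So $\Phi$ is multiplied by at least $2(1-2d/K^2)>1$, a contradiction. ∎

### 4.2 The Structure of $X$ in One Box

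Within a box, $X$ is covered by polynomially many translates of one generalised arithmetic progression. The translates themselves are indexed by small integer vectors.

**Lemma 11.** *Given a scale $\sigma$, in polynomial time we can either conclude that $X\cap Q(\sigma)=\emptyset$ or compute a set of the form*

$$Z=\Big\{o+\Psi y+K\sum_{l=1}^{d-1}f_lg_l\;:\;y\in Y,\ f_l\in\{0,\dots,L_l\}\Big\}$$

*with $X\cap Q(\sigma)\subseteq Z\subseteq X$. Here $o,g_l\in\mathbb Z^d$, $L_l\in\mathbb N$, $\Psi$ is an integer matrix, and $Y\subset\mathbb Z^{2d-2}$ is an explicit set whose entries are bounded in absolute value by a polynomial in $K$.*

*Proof.* Integer programming in fixed dimension is solvable in polynomial time [15]. Use it to find $o\in Q(\sigma)$ with $p\cdot o=T$. If there is no such point, then $X\cap Q(\sigma)=\emptyset$.

Let $\|v\|$ be the Euclidean norm of $(v_i/\sigma_i)_i$. Compute an LLL-reduced basis $g_1,\dots,g_{d-1}$ of the lattice $\{v\in\mathbb Z^d:p\cdot v=0\}$ for this norm [14]. The product $\prod_l\|g_l\|$ is at most a constant $\gamma$ times the determinant of the lattice. By Cramer's rule and Hadamard's inequality, every $v=\sum_lc_lg_l$ then satisfies

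$$|c_l|\,\|g_l\|\le\gamma\|v\|.\tag{3}$$

Define

$$L_l:=\Big\lfloor\frac1{2dK^3\|g_l\|}\Big\rfloor,\qquad W:=\Big\{K\sum_lf_lg_l:f_l\in\{0,\dots,L_l\}\Big\}.$$

Every $w\in W$ has $\|w\|\le1/(2K^2)$, so $|w_i|\le\sigma_i/(2K^2)$. For $\alpha,\beta\in\mathbb Z^{d-1}$ put

$$\Psi(\alpha,\beta):=\sum_l\big(K(L_l+1)\alpha_l+\beta_l\big)g_l .$$

Let $Y$ consist of the pairs $(\alpha,\beta)$ with $|\alpha_l|\le2\gamma d^2K^{C+2}+1$ and $0\le\beta_l<K$ for which $z:=o+\Psi(\alpha,\beta)$ lies in $X$ and satisfies $\hat z_i\ge\sigma_i/2$ for all $i$. This set is computed with polynomially many membership tests. By (2), each such $z$ has $z+W\subseteq X$. Hence $Z\subseteq X$.

Conversely, let $x\in X\cap Q(\sigma)$ and write $x-o=\sum_lc_lg_l$. Since $\|x-o\|\le dK^C$, inequality (3) gives $|c_l|\le2\gamma d^2K^{C+3}(L_l+1)$. Dividing twice with remainder, write

$$c_l=K(L_l+1)\alpha_l+Kf_l+\beta_l,\qquad 0\le f_l\le L_l,\quad0\le\beta_l<K.$$

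Then $\alpha$ is in the range above, and $z:=o+\Psi(\alpha,\beta)$ equals $x-w$ for some $w\in W$. We have $z\in X$ by (2), and $\hat z_i\ge\sigma_i-|w_i|\ge\sigma_i/2$. So $(\alpha,\beta)\in Y$ and $x\in Z$. ∎

### 4.3 Deciding Membership in $mX$

Write $\mathrm{cone}(V)$ for the set of nonnegative integer combinations of $V$. The following fact is known (see [12]); Appendix A gives a proof.

**Lemma 12.** *Fix $D$. Let $V\subset\mathbb Z^D$ consist of vectors with first entry $1$ and all entries at most $H$ in absolute value. In time polynomial in $H$, we can write $\mathrm{cone}(V)$ as a union of sets $b+\mathrm{cone}(B)$ with $B\subseteq V$ and $|B|\le D$.*

**Proposition 13.** *For fixed $d$ and a $K$-periodic set $X$ given by a membership test, we can decide whether $n\in mX$ in time polynomial in $K$ and in the binary size of $p,T,m,n$.*

*Proof.* For a set $Z$ as in Lemma 11, the sums of $j$ elements of $Z$ are exactly the vectors

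$$jo+\Psi y+K\sum_lf_lg_l\qquad\text{with }(j,y)\in\mathrm{cone}(\{1\}\times Y),\quad f_l\in\{0,\dots,jL_l\}.\tag{4}$$

Enumerate all choices of at most $C$ scales, discarding boxes that Lemma 11 reports to be disjoint from $X$. For each chosen scale, enumerate the sets $b+\mathrm{cone}(B)$ that Lemma 12 gives for $\{1\}\times Y$. There are polynomially many combined choices.

For each choice, (4) is a system of linear constraints in a constant number of integer variables per scale. Add the constraints that the numbers $j$ sum to $m$ and that the vectors (4) sum to $n$. Solve the resulting integer program by [15].

Since each $Z$ is contained in $X$, a solution shows that $n\in mX$. Conversely, if $n\in mX$, then one of the programs is feasible by Lemmas 10 and 11. ∎

For the set of legal loads, Theorem 8 supplies the membership test, and Proposition 9 supplies a period $K$ that is polynomial in $k$. Appendix B explains how to recover the schedule itself. This proves our main result.

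**Theorem 14.** *For every fixed number of job types, the optimal makespan on $m$ identical machines with forbidden start and end times can be computed in polynomial time, with all numbers given in binary. So can an optimal schedule, written as a list of words with multiplicities, each word given by its runs of equal letters.*

**Remark 15.** The theorem extends to a fixed number of machine classes, each with its own size, processing times and forbidden instants. Apply Lemma 10 to each class separately. The integer program then prescribes the number of machines in each class and the total of each non-idle type.

## 5 Kernels and Lower Bounds for One Machine

We now restrict attention to the classical problem on one machine, with a deadline as part of the input. Gabay, Rapine and Brauner [8] solve it in polynomial time, with binary multiplicities, when there are more than $k$ distinct processing times. For the remaining instances, Theorem 8 gives running time $(k+2)^{O(k)}|I|^{O(1)}$. The results of Section 3 also yield a kernel; see Appendix C.

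**Theorem 16.** *In polynomial time, an instance of the classical one-machine problem can be transformed into an equivalent instance of size polynomial in $k$.*

The next theorem, proved in Appendix D, shows two limits on our algorithms. The exponent must grow with $d$, and the forbidden instants must be listed individually.

**Theorem 17.** *The classical one-machine problem is NP-hard, and W[1]-hard with parameter $d$, even if all numbers are in unary. Under ETH it has no algorithm running in time $f(d)\,|I|^{o(d)}$. If $F$ is given as a union of intervals with binary endpoints, it is NP-hard for $d=7$.*

## 6 Conclusion

High-multiplicity makespan minimisation with forbidden instants is polynomial for every fixed number of job types. For one machine the optimal exponent is linear in $d$, assuming ETH. For many machines we do not know whether an exponent polynomial in $d$ is possible. We also leave open whether the classical one-machine problem can be solved in time $2^{O(k)}|I|^{O(1)}$, and whether it is polynomial when $d=k$.

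## References

1. S. Almagor, N. Cohen, G. A. Pérez, M. Shirmohammadi, J. Worrell. Coverability in 1-VASS with disequality tests. CONCUR 2020.
2. J.-C. Billaut, F. Sourd. Single machine scheduling with forbidden start times. *4OR* 7, 2009.
3. N. Brauner, G. Finke, V. Lehoux-Lebacque, C. Rapine, H. Kellerer, C. Potts, V. Strusevich. Operator non-availability periods. *4OR* 7, 2009.
4. K. Bringmann, A. Dürr, K. Węgrzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.
5. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 2006.
6. M. Etscheid, S. Kratsch, M. Mnich, H. Röglin. Polynomial kernels for weighted problems. *J. Comput. Syst. Sci.* 84, 2017.
7. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
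8. M. Gabay, C. Rapine, N. Brauner. High-multiplicity scheduling on one machine with forbidden start and completion times. *J. Scheduling* 19, 2016.
9. M. X. Goemans, T. Rothvoss. Polynomiality for bin packing with a constant number of item types. *J. ACM* 67, 2020.
10. K. Jansen, S. Kratsch, D. Marx, I. Schlotter. Bin packing with fixed number of bins revisited. *J. Comput. Syst. Sci.* 79, 2013.
11. T. Koana, S. Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.
12. E. Kopczyński, A. W. To. Parikh images of grammars: complexity and applications. LICS 2010.
13. M. Koutecký, J. Zink. Complexity of scheduling few types of jobs on related and unrelated machines. ISAAC 2020.
14. A. K. Lenstra, H. W. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261, 1982.
15. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
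16. S. T. McCormick, S. R. Smallwood, F. C. R. Spieksma. A polynomial algorithm for multiprocessor scheduling with two job lengths. *Math. Oper. Res.* 26, 2001.
17. M. Mnich, R. van Bevern. Parameterized complexity of machine scheduling: 15 open problems. *Comput. Oper. Res.* 100, 2018.
18. C. Rapine, N. Brauner. A polynomial time algorithm for makespan minimization on one machine with forbidden start and completion times. *Discrete Optim.* 10, 2013.

## A Proof of Lemma 12

Put $\Delta:=D!\,H^D$. An element of $\mathrm{cone}(V)$ has finitely many representations $\sum_{v\in V}\lambda_vv$, since its first entry is $\sum_v\lambda_v$. Fix an order on $V$, choose the lexicographically greatest $\lambda$, and let $B:=\{v:\lambda_v\ge\Delta\}$.

Suppose that $B$ is linearly dependent. By Cramer's rule, its elements satisfy a nontrivial integer relation with coefficients at most $\Delta$ in absolute value. Adding or subtracting this relation gives a lexicographically greater representation, a contradiction. Hence $|B|\le D$.

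The terms outside $B$ sum to a vector $b$ that is a sum of at most $|V|\Delta$ elements of $V$. All such vectors have polynomially bounded entries, so they can be listed by dynamic programming. Output $b+\mathrm{cone}(B)$ for every such $b$ and every $B\subseteq V$ with $|B|\le D$. Each of these sets is contained in $\mathrm{cone}(V)$, and together they cover it. ∎

## B Constructing the Schedule in Theorem 14

We first find the machine loads. Consider one scale in a solution of the integer program. The vector $b$ is a sum of polynomially many generators, and $|B|$ is constant. So the $j$ machines of this scale form polynomially many groups, each with a common $y\in Y$.

Order these machines by group, and distribute each total $f_l$ greedily: an initial segment receives $L_l$ each, the next machine receives the remainder, and the others receive $0$. This cuts the groups in at most $2(d-1)$ further places. We obtain polynomially many loads in $X$, with multiplicities.

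It remains to find a word for each load.

- Backtracking in Lemma 3 gives a word with polynomially many runs.
- The trades leading to $\bar x$ are undone in bulk. While trades for type $i$ remain, type $q$ is abundant, so some component of $\mathbb R\setminus F$ contains $\mu_{qi}$ jobs of type $q$. Undo as many trades as possible in that component. This takes at most $k+1$ rounds per type.
- In Lemma 6, handle the types one after another. Consecutive advances without a detour form one run, whose end is found by comparison with the at most $U$ unsafe times. There are at most $U$ detours. ∎

## C Proof of Theorem 16

We use the theorem of Frank and Tardos [7], in the manner of [6]. Given $\omega\in\mathbb Z^r$ and $H\ge2$, one can compute in polynomial time a vector $\bar\omega\in\mathbb Z^r$, with $O(r^3+r^2\log H)$ bits per entry, such that $\omega\cdot c$ and $\bar\omega\cdot c$ have the same sign for all $c\in\mathbb Z^r$ with $\|c\|_1<H$.

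By [8] we may assume that $d\le k+1$, including the idle type. We must decide whether $n\in X$. A *form* is an integer combination of $T$, the $p_i$ and the elements of $F$, with coefficients bounded by a suitable fixed polynomial in $k$. We describe certificates of size polynomial in $k$.

**Case (i): two abundant types are incommensurate.** The certificate is the pair $u,v$ of Corollary 7. Checking it requires only the index $a$, the numbers $\min(n_i,2U)$, and equality tests between forms.

**Case (ii): the abundant types are pairwise commensurate.** Replace $n$ by $\bar n$. There are now at most $d(k+2)^3$ jobs of types other than $q$; call them *special*.

Among the legal words, choose one that minimises the sum of the positions of the special letters. Suppose that a special job of type $c$ starts at time $t$ and is preceded by a job of type $q$. Swapping the two must be illegal, so one of $t-p_q$, $t-p_q+p_c$ and $t+p_c$ lies in $F$. Any other special job starts at $0$ or at the end of the previous special job. By induction, every special job starts at a time given by a form.

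The certificate lists the special jobs in order, together with these forms. The verifier checks the number of special jobs of each type, and that each is legal. For each stretch $[s,t]$ before, between or after them within $[0,T]$, it checks that:

- $s\le t$ and $p_q$ divides $t-s$;
- no element of $S_q\cap[s,t)$ or $E_q\cap(s,t]$ is congruent to $s$ modulo $p_q$.

The number of jobs of type $q$ is then correct, since $p\cdot n=T$.

Each test asks for the sign of a form, or whether $p_q$ divides a form. For a divisibility test, replace $T$, the $p_i$ and the elements of $F$ by their remainders modulo $p_q$. The resulting value is divisible by $p_q$ exactly when it equals one of polynomially many multiples of $p_q$.

**Compression.** Let $\omega$ list $T$, the $p_i$, the elements of $F$ and, in Case (ii), their remainders modulo $p_q$. In both cases the verifier accesses large numbers only through signs of $\omega\cdot c$, with $\|c\|_1$ polynomial in $k$. Replacing $\omega$ by $\bar\omega$ therefore preserves the set of accepted certificates.

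We obtain a string of length polynomial in $k$, consisting of $\bar\omega$ and the small data used above. The strings for which the verifier accepts some certificate form a language in NP. By Theorem 17, this language reduces in polynomial time to the classical one-machine problem. Applying the reduction gives the kernel. ∎

## D Proof of Theorem 17

We reduce from bin packing with $b$ bins of capacity $B$. With unary numbers this problem is NP-hard, and W[1]-hard with parameter $b$ [10]. Under ETH it cannot be solved in time $2^{o(\text{number of items})}B^{o(b)}$ [4, Theorem 1.1].

Add items of size $1$ until the total size is $bB$. If there are now $\nu$ items, add $(b-1)\nu$ items of size $0$. We may thus assume that there are $r=b\nu$ items $a_1,\dots,a_r\in\{0,\dots,B\}$, to be split into $b$ classes, each with $\nu$ items and sum $B$.

Following [13], we use three job types per bin. Let $\langle c_4,\dots,c_0\rangle:=\sum_lc_lZ^l$, where $Z:=(B+1)Bb^2+1$. For each $h\in\{1,\dots,b\}$ introduce the following types.

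| type | length | multiplicity |
|---|---|---|
| $\alpha_h$ | $\langle1,0,1,h,h^2\rangle$ | $B$ |
| $\alpha'_h$ | $\langle1,0,0,h,h^2\rangle$ | $(\nu-1)B$ |
| $\beta_h$ | $\langle1,1,0,B(b-h),B(b^2-h^2)\rangle$ | $\nu$ |

All these lengths lie in $[Z^4,2Z^4)$. For each item $j$ create a *window* of length $\langle B+1,1,a_j,Bb,Bb^2\rangle$. Lay out the windows in order from time $0$, separated by $r-1$ *walls* of length $2Z^4+1$. Let $F$ consist of the integer points in the interiors of the walls. Add $r-1$ *separator* jobs of length $2Z^4+1$. Let $T$ be the total length of the windows and walls. Comparing digits shows that $T$ is also the total length of the jobs.

A schedule that meets the deadline has no idle time. Each wall must therefore be covered by a single job, which can only be a separator, and it fits exactly. So the other jobs fill the windows exactly.

A window holds at most $B+1$ jobs, so no carries occur when their lengths are added. Window $j$ therefore contains one job $\beta_h$ and $B$ jobs of the types $\alpha$ and $\alpha'$, exactly $a_j$ of them unprimed. If the latter $B$ jobs have indices $h_1,\dots,h_B$, the last two digits give

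$$\sum_lh_l=Bh,\qquad\sum_lh_l^2=Bh^2 .$$

Hence $\sum_l(h_l-h)^2=0$, and all these indices equal $h$. Put item $j$ in class $h$. The multiplicities of $\beta_h$ and $\alpha_h$ show that class $h$ has $\nu$ items and sum $B$.

Conversely, given such a partition, fill the window of each item $j$ in class $h$ with $a_j$ jobs $\alpha_h$, $B-a_j$ jobs $\alpha'_h$ and one job $\beta_h$. Place the separators on the walls. This uses all the jobs and is legal.

The instance has $3b+1$ types, and $k$ and all its numbers are polynomial in $r$, $B$ and $b$. The first two statements of the theorem follow.

For the last statement, take $b=2$ and start from Partition with binary numbers. No items of size $1$ need to be added. The set $F$ is a union of $r-1$ intervals, all numbers have polynomially many bits, and there are seven types. ∎
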